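\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ot}{\otimes}
\newcommand{\di}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}
\newcommand{\bk}{\bar{k}}
\newcommand{\bl}{\bar{l}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Bos}{Bos}
\DeclareMathOperator{\Ferm}{Ferm}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
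\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf The super MacMahon Master Theorem by a change of basis
and Sugawara operators by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the MacMahon Master Theorem of Molev and Ragoucy
for the right quantum superalgebras. After one triangular change of basis in
the tensor space, each term of the identity becomes a sum of diagonal matrix
entries, and these entries cancel in pairs. We then prove their Berezinian
and Newton identities, and their theorem on Segal--Sugawara vectors for
$\wh\gl_{m|n}$, by formal Gaussian integration by parts. The critical level
appears as the divergence of a vector field. The arguments are
self-contained and are the same for all $m$ and $n$.
\end{abstract}

\section{Introduction}

{\bf 1.1. MacMahon Master Theorem.}\quad
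Garoufalidis, L\^e and Zeilberger \cite{glz} discovered that MacMahon's
Master Theorem remains true for a class of matrices with noncommuting
entries, the right quantum or Manin matrices \cite{cfr,manin}. Other proofs
use determinant calculus \cite{fh}, bijections \cite{kp}, Koszul duality
\cite{hl} and, most recently, a matrix-tree theorem \cite{han}. Our subject
is the super version, which is the main theorem of Molev and
Ragoucy~\cite{mr}.

Put $\bi=0$ for $i\leqslant m$ and $\bi=1$ for $m<i\leqslant m+n$. Let $\Ac$
be an associative superalgebra over $\CC$, and let square brackets denote
super-commutators. A matrix $Z=[z_{ij}]$ of size $m+n$ over $\Ac$ is
{\it even\/} if $z_{ij}$ has parity $\bi+\bj$. It is a {\it Manin matrix\/}
if, in addition,
\begin{equation}\label{srq}
[z_{ij},z_{kl}]=[z_{kj},z_{il}](-1)^{\bi\bj+\bi\bk+\bj\bk}
\qquad\text{for all}\quad i,j,k,l.
\end{equation}
The {\it right quantum superalgebra\/} is the universal example, with
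generators $z_{ij}$ and relations \eqref{srq}. Even matrices are regarded
as elements of $\End\CC^{m|n}\ot\Ac$ by the rule
\[
Z=\sum_{i,j}e_{ij}\ot z_{ij}(-1)^{\bi\bj+\bj}.
\]
They then multiply in the usual way, and $\str Z=\sum_i(-1)^{\bi}z_{ii}$.
In $(\End\CC^{m|n})^{\ot k}\ot\Ac$ we write $Z_a$ for $Z$ placed in the
$a$-th factor, $P_\pi$ for the graded permutation operator of
$\pi\in\Sym_k$, and $\str$ for the supertrace over all $k$ factors. Set
\[
H_k=\frac1{k!}\sum_{\pi\in\Sym_k}P_\pi,\qquad
A_k=\frac1{k!}\sum_{\pi\in\Sym_k}\sgn\pi\cdot P_\pi,
\]
\[
h_k=\str H_kZ_1\dots Z_k,\qquad \sigma_k=\str A_kZ_1\dots Z_k,
\qquad h_0=\sigma_0=1,
\]
and keep track of the degree with a variable $u$:
\[
\Bos(u)=\sum_{k\geqslant0}h_ku^k,\qquad
\Ferm(u)=\sum_{k\geqslant0}\sigma_k(-u)^k.
\]
The Master Theorem \cite[Theorem~2.2]{mr} states that for every Manin matrix
\begin{equation}\label{mmt}
\Bos(u)\times\Ferm(u)=1.
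\end{equation}

We know of two earlier routes to \eqref{mmt} in this generality. One
computes supercharacters of the terms of an exact Koszul complex of
comodules; see Hai, Kriegk and Lorenz \cite{hkl}. The other, which is the
shorter, is that of \cite{mr}; it is also used in \cite{jlz}. There each
product $h_r\sigma_{k-r}$ is rewritten as a combination of two other
supertraces with specially chosen rational coefficients. The verification
needs recurrence relations for $H_k$ and $A_k$, two absorption identities
for $Z_1\dots Z_k$, and the cyclic property of the supertrace.

Our proof (Theorem~\ref{thm:mmt}) needs neither a complex nor these
identities. We write down a basis of the tensor space, labeled by words, in
which $h_r\sigma_{k-r}$ is the part of the supertrace of $Z_1\dots Z_k$
coming from the words whose first $r$ letters ascend and whose last $k-r$
letters descend. Each such word occurs for two consecutive values of $r$,
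and \eqref{mmt} follows. No matrix entry or coefficient has to be computed.
The complete argument is in Sec.~\ref{subsec:mmt}.

Its ingredients have a history. The cancellation is the classical one for
complete and elementary symmetric functions, that is, MacMahon's product
rule for ribbon functions; see \cite{gkllrt}. The existence of bases like
that of Lemma~\ref{lem:basis} is Backelin's criterion for the Koszul
property; see \cite[Ch.~2]{pp}, and \cite{v} for the relation of this
property to ribbons. Our basis vectors are modeled on those used for group
algebras of Coxeter groups by Solomon \cite{s} and by Hivert and Thi\'ery
\cite{ht}. Our point is that such a basis can be constructed in a few lines
and gives \eqref{mmt} directly.

\medskip\noindent
{\bf 1.2. Berezinian and Newton identities.}\quad
Let $Z^\circ$ be the upper left $m\times m$ block of $Z$, and let
$C=[c_{ij}]=(1-uZ)^{-1}$. The Berezinian of \cite{mr} is
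\begin{equation}\label{ber}
\Ber(1-uZ)=\cdet(1-uZ^\circ)\times
\sum_{\pi\in\Sym_n}\sgn\pi\cdot c_{m+1,m+\pi(1)}\dots c_{m+n,m+\pi(n)},
\end{equation}
where $\cdet[a_{ij}]=\sum_\pi\sgn\pi\cdot a_{\pi(1)1}\dots a_{\pi(m)m}$.
By \cite[Theorem~2.13]{mr}, it equals $\Ferm(u)$, and Newton identities
relate it to the elements $\str Z^k$; see \cite{cfr} for $n=0$. The proof in
\cite{mr} goes through affine versions of the right and left quantum
superalgebras and a quasideterminant factorization. We obtain both
identities from one integration by parts formula
(Theorem~\ref{thm:ident}). Formal Gaussian integration is a standard tool
\cite{a}, and Grassmann integrals were applied to Manin matrices
in \cite{cs}.

\medskip\noindent
{\bf 1.3. Segal--Sugawara vectors.}\quad
The other principal result of \cite{mr} says that for the Manin matrix
$T=\tau+\wh E[-1]$, recalled in Sec.~\ref{sec:so}, all these series produce
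central elements of the affine vertex algebra of $\gl_{m|n}$ at the critical
level. The case $n=0$ is due to Chervov, Molev and Talalaev \cite{cm,ct}.
For $n=1$ these vectors and their derivatives are now known to generate the
center \cite{afn}.

The proof in \cite{mr} is a calculation with powers of $T$ in three tensor
factors. We replace the matrix by a single element $B=yTx$, where $x$ and
$y$ are a column and a row of variables. Repeated commutators of $B$ with a
positive mode terminate, and their contribution to the integral of $e^{uB}$
is a divergence (Theorem~\ref{thm:ss}). Averaging powers of $B$ is a form of
symmetrization, so the closest earlier approach is that of Yakimova
\cite{y}; see also \cite{m}. The applications to Gaudin Hamiltonians and
Verma modules given in \cite{mr} are not reconsidered here.

\section{Identities for Manin matrices}

\subsection{Proof of the Master Theorem}\label{subsec:mmt}

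Let $P=\sum_{i,j}(-1)^{\bj}e_{ij}\ot e_{ji}$ be the graded flip. Up to sign,
the coefficient of $e_{ij}\ot e_{kl}$ in $(1-P)[Z_1,Z_2]$ is the difference
of the two sides of \eqref{srq}. Since $Z_2Z_1=PZ_1Z_2P$, the defining
relations therefore read
\begin{equation}\label{mrel}
(1-P)\,Z_1Z_2\,(1+P)=0.
\end{equation}

Fix $k\geqslant1$. The space $V=(\CC^{m|n})^{\ot k}$ has the standard basis
$e_w=e_{w_1}\ot\dots\ot e_{w_k}$, where $w$ runs over the words of length
$k$ in the letters $1,\dots,m+n$. For $1\leqslant a<k$ put
\[
W_a=\ker(1-P_{a,a+1})=\im(1+P_{a,a+1})\subset V.
\]
Call $a$ an {\it ascent\/} of $w$ if $w_a<w_{a+1}$ or
$w_a=w_{a+1}\leqslant m$, and let $\Asc w$ be the set of ascents.

\begin{lem}\label{lem:basis}
There is a homogeneous basis $\{v_w\}$ of $V$ such that each $W_a$ is
spanned by the vectors $v_w$ with $a\in\Asc w$.
\end{lem}

\begin{proof}
Set $v_w=\sum_\pi P_\pi e_w$, summed over the subgroup generated by the
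transpositions $(a,a+1)$ with $a\in\Asc w$. This subgroup permutes letters
inside segments of $w$ which are weakly increasing and have no repeated odd
letter. So each term is either $e_w$ or $\pm e_{w'}$ with $w'$
lexicographically later than $w$. Hence the $v_w$ form a basis. Those with
$a\in\Asc w$ lie in $W_a$. Their number is $\dim W_a$, because the same
words label the obvious basis $(1+P_{a,a+1})e_w$ of $W_a$.
\end{proof}

\begin{thm}\label{thm:mmt}
For every Manin matrix, $\Bos(u)\times\Ferm(u)=1$.
\end{thm}

\begin{proof}
Write $Z_1\dots Z_k=\sum_\alpha M_\alpha\ot b_\alpha$ with
$M_\alpha\in\End V$ and linearly independent $b_\alpha\in\Ac$. Relation
\eqref{mrel} says that every $M_\alpha$ preserves every $W_a$. Taking matrix
entries in the basis of Lemma~\ref{lem:basis}, let
\[
\mu_w=(-1)^{\deg v_w}\sum_\alpha(M_\alpha)_{ww}\,b_\alpha
\]
be the contribution of $v_w$ to $\str Z_1\dots Z_k$.

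A subspace $L$ formed from the $W_a$ by sums and intersections is spanned by
some of the $v_w$ and is preserved by $M_\alpha$. If $Q$ is an even
projection onto $L$, then $QM_\alpha$ maps $V$ into $L$ and agrees with
$M_\alpha$ on $L$. Therefore
\begin{equation}\label{trace}
\str QZ_1\dots Z_k=\sum_{v_w\in L}\mu_w.
\end{equation}

For $0\leqslant r\leqslant k$ let $H$ be the symmetrizer on the first $r$
factors and $A$ the antisymmetrizer on the last $k-r$ factors. These
projections commute, and
\begin{equation}\label{images}
\im H=W_1\cap\dots\cap W_{r-1},\qquad
\im(1-A)=W_{r+1}+\dots+W_{k-1}.
\end{equation}
(For the second equality, note that $A$ kills each summand, while modulo the
sum we have $P_{a,a+1}v\equiv-v$ for all $v$ and $a>r$, so that
$Av\equiv v$.) Apply \eqref{trace} to $Q=H$ and to $Q=H(1-A)$, and subtract.
We find that
\[
h_r\sigma_{k-r}=\str HAZ_1\dots Z_k
\]
is the sum of the $\mu_w$ over the words which have ascents at
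$1,\dots,r-1$ and none at $r+1,\dots,k-1$. Only the position $r$ is left
free, so
\[
h_r\sigma_{k-r}=R_r+R_{r+1},\qquad\text{where}\quad
R_j=\sum_{\Asc w=\{1,\dots,j-1\}}\mu_w\quad(1\leqslant j\leqslant k)
\]
and $R_0=R_{k+1}=0$. Thus $\sum_{r=0}^k(-1)^{k-r}h_r\sigma_{k-r}=0$ for all
$k\geqslant1$.
\end{proof}

\begin{remark}
Let $I=(i_1,\dots,i_l)$ be a composition of $k$, and let $S(I)$ be the set
of its proper partial sums. By \eqref{trace}, the product
$h_{i_1}\dots h_{i_l}$ is the sum of the $\mu_w$ over the words whose
non-ascents all lie in $S(I)$. The noncommutative ribbon Schur functions are
obtained from such products by inclusion--exclusion \cite{gkllrt}. Hence the
ribbon function of $I$ specializes to the sum of the $\mu_w$ over the words
whose set of non-ascents is exactly $S(I)$. A specialization of this kind
was asked for in \cite[Remark~2.15(ii)]{mr}.
\qed
\end{remark}

\subsection{Gaussian averages and the Berezinian}

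Let $x$ be a column and $y$ a row of super-commuting variables, where $x_i$
and $y_i$ have parity $\bi$, and let $\di_i$ be the left derivative in
$y_i$. Define an even linear functional on $\CC[x,y]$ by
$\av{p(x)q(y)}=\big(p(\di)q\big)(0)$. Extend it to an $\Ac$-bimodule map
$\CC[x,y]\ot\Ac\to\Ac$, and apply it to series in $u$ coefficientwise.
The definition gives the {\it integration by parts\/} rule
\begin{equation}\label{ibp}
\av{x_if}=\av{\di_if}.
\end{equation}
For an even matrix $Z$ over $\Ac$ set
\[
X=xy=[x_iy_j],\qquad B=yZx=\sum_{i,j}y_iz_{ij}x_j=\str ZX.
\]
The first lemma is Wick's formula.

\begin{lem}\label{lem:wick}
For any even matrix $Z$ we have $\av{e^{uB}}=\Bos(u)$.
\end{lem}

\begin{proof}
Since $B^k=\str X_1\dots X_kZ_1\dots Z_k$, it is enough to show that
$\av{X_1\dots X_k}=k!\,H_k$. By \eqref{ibp},
$\av{x_iy_jf}=\delta_{ij}\av f+(-1)^{\bi\bj}\av{y_j\di_if}$. So inside the
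average we may replace $X_1$ by $1+\Delta_1$, where
$\Delta=\sum_{i,j}(-1)^{\bj}e_{ij}\ot y_j\di_i$. We have
$\Delta_1(X_a)=X_aP_{1a}$ for $a>1$; for $a=2$ both sides equal
$\sum_{i,j,l}(-1)^{\bi\bj+\bi\bl+\bj}e_{ij}\ot e_{li}\ot x_ly_j$.
The Leibniz rule now gives
\[
\av{X_1\dots X_k}=\av{X_2\dots X_k}\,(1+P_{12}+\dots+P_{1k}),
\]
which equals $\sum_{\pi\in\Sym_k}P_\pi$ by induction.
\end{proof}

Next we recall Manin's description of the relations \cite{manin}.

\begin{lem}\label{lem:manin}
An even matrix $Z$ is a Manin matrix if and only if the components of the
column $Zx$ super-commute.
\end{lem}

\begin{proof}
We have
$[(Zx)_i,(Zx)_k]=\sum_{j,l}(-1)^{\bj\bk+\bj\bl}[z_{ij},z_{kl}]\,x_jx_l$.
Supersymmetrization in $j$ and $l$ turns the coefficient of $x_jx_l$ into
$\pm\frac12$ times the difference of the two sides of~\eqref{srq}.
\end{proof}

\begin{thm}\label{thm:ident}
For every Manin matrix,
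\begin{align}
\di_u\Bos(u)\cdot\Bos(u)^{-1}&=\sum_{k\geqslant0}u^k\str Z^{k+1},
\label{newton}\\
\Ber(1-uZ)&=\Bos(u)^{-1}=\Ferm(u).\label{berid}
\end{align}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:manin}, the element $\di_iB=(Zx)_i$ commutes with $B$, so
that $\di_ie^{uB}=u(Zx)_ie^{uB}$. For $f\in\CC[x,y]$ the rule \eqref{ibp}
becomes
\[
\av{x_ife^{uB}}=\av{(\di_if)e^{uB}}+u\sum_jz_{ij}\av{x_jfe^{uB}}.
\]
In terms of $C=(1-uZ)^{-1}$ this says that
\begin{equation}\label{res}
\av{x_ife^{uB}}=\sum_jc_{ij}\av{(\di_jf)e^{uB}}.
\end{equation}
Taking $f=y_l$ we get $\av{Xe^{uB}}=C\Bos(u)$; cf.\ the matrix Newton
identities in \cite{iop} and \cite[Lemma~2.14]{mr}. Hence
$\di_u\Bos(u)=\av{Be^{uB}}=\str(ZC)\Bos(u)$, which is \eqref{newton}.

To prove \eqref{berid}, we evaluate
\[
\av{x_{m+n}\dots x_{m+1}\,y_{m+1}\dots y_{m+n}\,e^{uB}}
\]
in two ways. First remove $x_{m+1},\dots,x_{m+n}$ in this order by
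\eqref{res}. Only odd $j$ contribute, so the sign from moving $x_i$ to the
left cancels the sign from moving $\di_j$ back. The result is the sum over
$\Sym_n$ in \eqref{ber}, multiplied on the right by $\Bos(u)$. On the other
hand, the monomial contains all the odd variables, so these may be set to
zero in $B$. The monomial itself has average $1$, so the result is the
series $\Bos^\circ(u)$ of the Manin matrix $Z^\circ$. Thus
\begin{equation}\label{reduce}
\Ber(1-uZ)\Bos(u)=\cdet(1-uZ^\circ)\Bos^\circ(u).
\end{equation}

By \eqref{images} with $r=0$, the element $\sigma_k$ of $Z^\circ$ is the
trace of the operator induced by $Z^\circ_1\dots Z^\circ_k$ on the quotient
$\Lambda^k\CC^m$. In the usual basis its diagonal entries are the principal
column minors of $Z^\circ$. Hence $\cdet(1-uZ^\circ)=\Ferm^\circ(u)$. Now
\eqref{berid} follows from \eqref{reduce} and Theorem~\ref{thm:mmt}, applied
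to $Z^\circ$ and to $Z$.
\end{proof}

\section{Segal--Sugawara vectors for $\wh\gl_{m|n}$}\label{sec:so}

Let $\U$ be the enveloping algebra of $\wh\gl_{m|n}\oplus\CC\tau$ at the
critical level. It is generated by an even element $\tau$ and elements
$E_{ij}[r]$ of parity $\bi+\bj$, where $r\in\mathbb Z$. The relations are
$[\tau,E_{ij}[r]]=-rE_{ij}[r-1]$ and
\begin{align}
\big[E_{ij}[r],E_{kl}[p]\big]={}&\delta_{kj}E_{il}[r+p]
-\delta_{il}E_{kj}[r+p](-1)^{(\bi+\bj)(\bk+\bl)}\notag\\
&+r\delta_{r,-p}\big((n-m)\delta_{kj}\delta_{il}(-1)^{\bi}
+\delta_{ij}\delta_{kl}(-1)^{\bi+\bk}\big).\label{comm}
\end{align}
In the notation of \cite{mr} this is the level $K=n-m$, understood as $K'=1$
when $m=n$. Let $J$ be the left ideal generated by $\gl_{m|n}[t]$, the span
of the $E_{ij}[r]$ with $r\geqslant0$. Let $\U_-$ be the subalgebra
generated by the $E_{ij}[r]$ with $r<0$. The subspace
\[
\Nc=\{b\in\U\mid\gl_{m|n}[t]\,b\subset J\}=\{b\in\U\mid Jb\subset J\}
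\]
is a subalgebra containing $\tau$, and the {\it Segal--Sugawara vectors\/}
are the elements of $\Nc\cap\U_-$. By the Poincar\'e--Birkhoff--Witt
theorem, $\U/J=\bigoplus_l\U_-\tau^l$ is a direct sum of copies of the
vacuum module. So a polynomial $\sum_lb_l\tau^l$ with $b_l\in\U_-$ lies in
$\Nc$ if and only if all the $b_l$ are Segal--Sugawara vectors.

To remove the signs from \eqref{comm}, we work in $\Sc\ot\U$, where $\Sc$ is
a super-commutative superalgebra. Put $\wh E[r]=[(-1)^{\bi}E_{ij}[r]]$, and
for an even matrix $Y$ over $\Sc$ set
\[
Y[r]=\str\wh E[r]\,Y=\sum_{i,j}E_{ij}[r]\,Y_{ji}.
\]
These elements are even, and \eqref{comm} takes the form
\begin{gather*}
\big[Y[r],Y'[p]\big]=(Y'Y-YY')[r+p]+r\delta_{r,-p}\,\kappa(Y,Y'),\\
\kappa(Y,Y')=(n-m)\str YY'+\str Y\,\str Y'.
\end{gather*}
Now let $T=\tau+\wh E[-1]$, and suppose that $\Sc$ contains the variables
$x_i$ and $y_i$. With $X=xy$ and $s=yx=\str X$ we have
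\[
B=yTx=s\tau+X[-1].
\]
Writing $DY=XY-YX$, we obtain
\begin{equation}\label{step}
\big[Y[r],B\big]=\big((D+rs)Y\big)[r-1]+\delta_{r1}\,\kappa(Y,X).
\end{equation}
The next statement is \cite[Lemma~3.1]{mr}.

\begin{lem}\label{lem:T}
$T$ is a Manin matrix.
\end{lem}

\begin{proof}
Take a second row of variables $y'$ and put $X'=xy'$ and $s'=y'x$. Then
$XX'=sX'$ and $X'X=s'X$, so \eqref{step} gives
\[
[y'Tx,\,yTx]=s'X[-2]+\big((D-s)X'\big)[-2]=0.
\]
Hence the components of $Tx$ super-commute, and Lemma~\ref{lem:manin}
applies.
\end{proof}

The following theorem combines \cite[Theorem~3.2 and Corollary~3.3]{mr}.

\begin{thm}\label{thm:ss}
For $k\geqslant0$ write each of the elements
\[
\str T^k,\qquad\str H_kT_1\dots T_k,\qquad\str A_kT_1\dots T_k
\]
in the form $\sum_lb_l\tau^l$ with $b_l\in\U_-$. Then all the $b_l$ are
Segal--Sugawara vectors. The third element is the coefficient of $u^k$ in
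$\Ber(1+uT)$.
\end{thm}

\begin{proof}
Since $\Nc$ is an algebra, Theorem~\ref{thm:ident} and Lemma~\ref{lem:T}
reduce all the claims to showing that the coefficients of
$\Bos(u)=\av{e^{uB}}$ lie in $\Nc$. Let $Y$ be an even matrix over the
Grassmann algebra $\CC[\theta]$, and take $\Sc=\CC[x,y,\theta]$, treating
$\theta$ as a constant in the averages. It suffices to prove that
$Y[r]\Bos(u)\equiv0$ modulo $J$ for all such $Y$ and all $r\geqslant0$.

For $r=0$, relation \eqref{step} says that the entrywise commutator of
$Y[0]$ with $T$ is $YT-TY$. Since $H_k$ commutes with $Y_1+\dots+Y_k$, we
get
\[
[Y[0],h_k]=\str H_k\,[Y_1+\dots+Y_k,\,T_1\dots T_k]=0.
\]

Let $r\geqslant1$. Put $q=yYx=\str YX$ and introduce a row and a matrix by
\[
\eta=s\,yY-q\,y,\qquad N=x\eta=sXY-qX.
\]
Then $\eta x=0$. Together with $X^2=sX$ and $XYX=qX$, this gives
\begin{equation}\label{cubic}
D(D+s)Y=2N,\qquad DN=sN.
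\end{equation}
We expand $Y[r]\,e^{uB}=e^{uB}\sum_ja_ju^j/j!$, where $a_0=Y[r]$ and
$a_{j+1}=[a_j,B]$. By \eqref{step}, the $a_j$ with $j<r$ are positive modes,
so they vanish modulo $J$. Since $\kappa(\,\cdot\,,X)$ vanishes on the image
of $D$, relations \eqref{step} and \eqref{cubic} give
\begin{align*}
a_r&\equiv\kappa\big((D+2s)\dots(D+rs)Y,\,X\big)=r!\,s^{r-1}\kappa(Y,X),\\
a_{r+1}&=\big(D(D+s)\dots(D+rs)Y\big)[-1]=(r+1)!\,s^{r-1}N[-1].
\end{align*}
Moreover, $[N[-1],B]=\big((D-s)N\big)[-2]=0$, so the expansion stops here.
Thus
\begin{equation}\label{action}
Y[r]\,e^{uB}\equiv\big(\kappa(Y,X)+uN[-1]\big)F,\qquad
F=u^rs^{r-1}e^{uB}.
\end{equation}

Consider the vector field $\nabla=\sum_i\eta_i\di_i$. We have
$\nabla s=\eta x=0$ and $\nabla X=N$. So $\nabla B=N[-1]$, which commutes
with $B$, and hence $\nabla F=uN[-1]F$. The divergence of $\nabla$ is
\[
\sum_i(-1)^{\bi}\di_i\eta_i
=\sum_i(-1)^{\bi}\big(x_i(yY)_i+sY_{ii}-(Yx)_iy_i-q\big)
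=s\str Y+(n-m)q,
\]
which is exactly the critical form $\kappa(Y,X)$. The right hand side of
\eqref{action} is therefore $\sum_i(-1)^{\bi}\di_i(\eta_iF)$. By
\eqref{ibp}, its average equals
\[
\sum_i(-1)^{\bi}\av{x_i\eta_iF}=\av{(\eta x)F}=0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{a}
A. Abdesselam, {\it Feynman diagrams in algebraic combinatorics},
arXiv:math/0212121.

\bibitem{afn}
D. Adamovi\'c, B. Feigin and S. Nakatsuka, {\it Center of the affine
$\gl_{n|1}$ at the critical level and pseudo-differential operators},
arXiv:2601.21850.

\bibitem{cs}
S. Caracciolo and A. Sportiello, {\it Noncommutative determinants,
Cauchy--Binet formulae, and Capelli-type identities II. Grassmann and
quantum oscillator algebra representation}, arXiv:1309.7916.

\bibitem{cfr}
A. Chervov, G. Falqui and V. Rubtsov, {\it Algebraic properties of Manin
matrices 1}, Adv. Appl. Math. {\bf 43} (2009), 239--315.

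\bibitem{cm}
A. V. Chervov and A. I. Molev, {\it On higher order Sugawara operators},
Int. Math. Res. Not. (2009), 1612--1635.

\bibitem{ct}
A. Chervov and D. Talalaev, {\it Quantum spectral curves, quantum integrable
systems and the geometric Langlands correspondence}, arXiv:hep-th/0604128.

\bibitem{fh}
D. Foata and G.-N. Han, {\it A new proof of the
Garoufalidis--L\^e--Zeilberger quantum MacMahon Master Theorem},
J. Algebra {\bf 307} (2007), 424--431.

\bibitem{glz}
S. Garoufalidis, T. T. Q. L\^e and D. Zeilberger, {\it The quantum MacMahon
Master Theorem}, Proc. Natl. Acad. Sci. USA {\bf 103} (2006), 13928--13931.

\bibitem{gkllrt}
I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh and
J.-Y. Thibon, {\it Noncommutative symmetric functions},
Adv. Math. {\bf 112} (1995), 218--348.

\bibitem{hkl}
P. H. Hai, B. Kriegk and M. Lorenz, {\it $N$-homogeneous superalgebras},
J. Noncommut. Geom. {\bf 2} (2008), 1--51.

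\bibitem{hl}
P. H. Hai and M. Lorenz, {\it Koszul algebras and the quantum MacMahon
Master Theorem}, Bull. Lond. Math. Soc. {\bf 39} (2007), 667--676.

\bibitem{han}
G.-N. Han, {\it A right-quantum matrix-tree theorem}, arXiv:2611.40123.

\bibitem{ht}
F. Hivert and N. M. Thi\'ery, {\it The Hecke group algebra of a Coxeter
group and its representation theory}, J. Algebra {\bf 321} (2009),
2230--2258.

\bibitem{iop}
A. Isaev, O. Ogievetsky and P. Pyatov, {\it Generalized
Cayley--Hamilton--Newton identities}, Czech. J. Phys. {\bf 48} (1998),
1369--1374.

\bibitem{jlz}
N. Jing, Y. Liu and J. Zhang, {\it Quantum algebra of multiparameter Manin
matrices}, arXiv:2303.12608.

\bibitem{kp}
M. Konvalinka and I. Pak, {\it Non-commutative extensions of the MacMahon
Master Theorem}, Adv. Math. {\bf 216} (2007), 29--61.

\bibitem{manin}
Yu. I. Manin, {\it Quantum groups and non-commutative geometry},
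CRM, Universit\'e de Montr\'eal, 1988.

\bibitem{m}
A. I. Molev, {\it On Segal--Sugawara vectors and Casimir elements for
classical Lie algebras}, arXiv:2008.05256.

\bibitem{mr}
A. I. Molev and E. Ragoucy, {\it The MacMahon Master Theorem for right
quantum superalgebras and higher Sugawara operators for $\wh\gl_{m|n}$},
Moscow Math. J. {\bf 14} (2014), 83--119; arXiv:0911.3447.

\bibitem{pp}
A. Polishchuk and L. Positselski, {\it Quadratic algebras},
University Lecture Series 37, AMS, Providence, RI, 2005.

\bibitem{s}
L. Solomon, {\it A decomposition of the group algebra of a finite Coxeter
group}, J. Algebra {\bf 9} (1968), 220--239.

\bibitem{v}
K. VandeBogert, {\it Ribbon Schur functors}, arXiv:2302.14086.

\bibitem{y}
O. Yakimova, {\it Symmetrisation and the Feigin--Frenkel centre},
Compos. Math. {\bf 158} (2022), 585--622.

\end{thebibliography}

\end{document}
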